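\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,stmaryrd,enumerate}
\usepackage[margin=1.1in]{geometry}
\newtheorem{theorem}{\sc Theorem}[section]
\newtheorem{lemma}[theorem]{\sc Lemma}
\newtheorem{proposition}[theorem]{\sc Proposition}
\numberwithin{equation}{section}
\def\Z{\mathbb Z}\def\R{\mathbb R}\def\P{\mathbb P}\def\E{\mathbb E}
\def\ev{\mathbf e}\def\zv{\mathbf 0}\def\e{\varepsilon}
\def\cU{\mathcal U}\def\cC{\mathcal C}\def\cG{\mathcal G}\def\cM{\mathcal M}
\def\cN{\mathcal N}\def\cX{\mathcal X}\def\cR{\mathcal R}
\def\lzb{\llbracket}\def\rzb{\rrbracket}\def\wh{\widehat}
\def\IG{{\rm Ga}^{-1}}
\DeclareMathOperator{\osc}{osc}

\begin{document}
\title{Sharp rates for the non-existence of bi-infinite polymers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In the planar inverse-gamma (log-gamma) polymer, let $m_N$ be the largest quenched probability that a path across $[-N,N]^2$ turns at the origin, the maximum being over all pairs of endpoints. The absence of nontrivial bi-infinite Gibbs measures amounts to $m_N\to0$. We find the rate of this convergence. Up to constant factors, $\P(m_N\ge e^{-t})$ equals $t^2N^{-1/3}$ in the whole range $1\le t\le N^{1/6}$. The earlier estimate was an upper bound of order $e^tN^{-1/24}$, for endpoints away from the axes. Thus the mean of $m_N$ has order $N^{-1/3}$, while almost surely $m_N=\exp(-N^{1/6+o(1)})$. As a consequence, non-existence holds simultaneously for all perturbations of the potential that decay with a power larger than $5/6$. The proof counts the near-maxima of coupled random walks given by Busemann functions.
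\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

\subsection{Directed polymers}
A planar directed polymer is a random up-right path in $\Z^2$, chosen with probability proportional to the product of the random weights that it collects. The model goes back to Huse and Henley \cite{HH} and is surveyed in \cite{Com}. Sepp\"al\"ainen \cite{Sep} found that with inverse-gamma weights it has explicit stationary versions. He used them to establish the Kardar-Parisi-Zhang scales, which for a path of length $N$ are $N^{1/3}$ for the free energy and $N^{2/3}$ for the transversal displacement.

\subsection{Bi-infinite polymers}
Polymers of infinite length are described by Gibbs measures. Semi-infinite ones exist in abundance, and their structure is studied in \cite{GRSY,JR,BFS,JRS}. Bi-infinite ones are expected to live only on horizontal and vertical lines. Janjigian and Rassoul-Agha \cite{JR} excluded those that are shift-covariant or deterministically directed. Busani and Sepp\"al\"ainen \cite{BS} proved the full statement for inverse-gamma weights.

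The proof in \cite{BS} is quantitative. Let $\xi_N$ be the largest quenched probability that a polymer across $[-N,N]^2$, with endpoints away from the axes, uses a given edge at the origin. Then
\begin{equation}\label{old}
\P(\xi_N>e^{-t})\le Ce^{t}N^{-1/24}.
\end{equation}
Directions along the axes are treated there by a separate qualitative argument.

This paper gives the sharp form of that theorem. We prove
\[
\P(\xi_N\ge e^{-t})\asymp t^2N^{-1/3}\qquad\text{for } 1\le t\le N^{1/6},
\]
with no logarithmic loss in either direction. The same holds for the probability of a turn at the origin, with no restriction on the endpoints. We also show that $\log(1/\xi_N)$ has order $N^{1/6}$ with high probability.

The exponents can be understood as follows. For fixed endpoints, the logarithm of the probability of crossing the $y$-axis at height $i$ resembles a two-sided random walk for $|i|\le N^{2/3}$. The origin is within $t$ of the maximum of this walk with probability of order $t^2N^{-2/3}$. There are about $N^{1/3}$ essentially different directions to try.

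The proof rests on three ingredients.
\begin{enumerate}[(i)]\itemsep=2pt
\item We compare the polymer with two coupled stationary polymers on blocks of size $N^{2/3}$. This scheme, and the independence property behind it, are taken from \cite{BS} and its predecessor \cite{BBS}. The joint law of the Busemann functions is due to Bates, Fan and Sepp\"al\"ainen \cite{BFS}.
\item We bound a moment of order $p>1$ of the number of possible crossing points in a block (Lemma \ref{lm:cand}). The probability that the comparison fails then enters as a factor. In \cite{BS} it is an additive error, which is where the exponent is lost.
\item We convert a near-maximum of the Busemann walk into a pair of endpoints (Lemma \ref{lm:link}). A variance bound for the number of directions that have a near-maximum at the origin then yields the lower bounds.
\end{enumerate}
Items (ii) and (iii) are the new steps. The argument needs the inverse-gamma law, and we prove nothing for other weights. Nor do we identify a limit law for $N^{-1/6}\log(1/\xi_N)$.

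At zero temperature, bi-infinite geodesics in exponential last-passage percolation were ruled out in \cite{BHS,BBS}. Basu, Hoffman and Sly \cite{BHS} reached an upper bound of order $N^{-1/3}$ from integrable tail estimates, and the device of averaging over translates of the origin is used there. The order $N^{-2/3}$ for one pair of blocks is anticipated in a remark in \cite{BBS}. A proof that planar first-passage percolation with general continuous weights has no bigeodesics, under a moment condition, was recently released in \cite{OAI}.

\subsection{Organization of the paper}
Section \ref{sec:res} states the results. Section \ref{sec:stat} describes the stationary polymers and compares them with the point-to-point polymer. The upper estimate is proved in Section \ref{sec:up} and the lower estimate in Section \ref{sec:low}. Section \ref{sec:pf} derives the main theorems from them. The two appendices contain an exit point bound and estimates for a single random walk.

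\subsection{Notation and conventions}
We write $\lzb a,b\rzb=[a,b]\cap\Z$. The order $x\le y$ on $\Z^2$ is coordinatewise, and $x\preccurlyeq y$ means $x_1\le y_1$ and $x_2\ge y_2$. For a function $S$ on $\Z$ we put $S(i,j)=S(j)-S(i)$, and $\osc_I S$ is its oscillation on $I$. The law $\IG(\rho)$ has density $\Gamma(\rho)^{-1}y^{-1-\rho}e^{-1/y}$. The digamma and trigamma functions are $\psi_0$ and $\psi_1$.

Parameters $\sigma>0$ and $\e\in(0,1)$ are fixed. Constants $c,C,C_i,t_0,N_0$ are positive and depend only on them, and $c,C$ may change from line to line. We always assume $N\ge N_0$ and put
\[
\delta=N^{-1/3},\qquad w=\lceil N^{2/3}\rceil .
\]

\section{Gibbs measures and crossing probabilities}\label{sec:res}

\subsection{Polymer distributions}
Let $Y=(Y_x)_{x\in\Z^2}$ be i.i.d.\ $\IG(\sigma)$ weights. For $u\le v$ let $Z_{u,v}$ be the sum of $\prod_{x\in\pi}Y_x$ over the up-right paths $\pi$ from $u$ to $v$, and let $Q_{u,v}(\pi)=Z_{u,v}^{-1}\prod_{x\in\pi}Y_x$. Put $Z_{u,v}=0$ if $u\not\le v$. When $u\le v$ and $u_1\le0<v_1$, the path leaves the $y$-axis at height $i$ with probability
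\begin{equation}\label{p}
p^{u,v}_i=Z_{u,i\ev_2}\,Z_{i\ev_2+\ev_1,v}\,/\,Z_{u,v}.
\end{equation}
Define
\[
\partial^N=\{u\le\zv:|u|_\infty=N\},\qquad
\partial^{N,\e}=\{u\in\partial^N:|u_1|\wedge|u_2|\ge\e N\}.
\]
A path \emph{turns} at $x$ if it uses a horizontal and a vertical edge incident to $x$. The variables we study are
\[
\xi_N=\max_{u,\,-v\,\in\,\partial^{N,\e}}p_0^{u,v}
\qquad\text{and}\qquad
m_N=\max_{u,\,-v\,\in\,\partial^{N}}Q_{u,v}(\text{the path turns at }\zv).
\]

\subsection{Bi-infinite Gibbs measures}
A probability measure $\mu$ on bi-infinite up-right paths is a \emph{Gibbs measure} if, given the path up to a vertex $u$ and from a later vertex $v$ on, the segment in between has law $Q_{u,v}$. Conditioning on the first and last vertices of the path in $[-N,N]^2$ gives
\begin{equation}\label{mono}
m_{N+1}\le m_N\qquad\text{and}\qquad \mu(\text{the path turns at }\zv)\le m_N .
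\end{equation}
Conversely, if $\lim m_N>0$, then a normalized vague limit point of the maximizing measures is a Gibbs measure that turns at $\zv$ with positive probability. So the main theorem of \cite{BS}, by which almost surely all Gibbs measures are supported on straight lines, says exactly that $m_N\to0$ almost surely. Estimate \eqref{old} is \cite[Theorem 4.6]{BS}, written for $\sigma=1$.

\subsection{Main results}

\begin{theorem}\label{thm:main}
Let $M_N$ denote either $\xi_N$ or $m_N$. For all $N\ge N_0$,
\begin{align}
c\,t^2N^{-1/3}\le\P(M_N\ge e^{-t})&\le C\,t^2N^{-1/3}&&\text{for } 1\le t\le N^{1/6},\label{main1}\\
\P\bigl(M_N<e^{-sN^{1/6}}\bigr)&\le Cs^{-2}\log(2s)&&\text{for } 1\le s\le N^{1/12}.\label{main2}
\end{align}
Consequently $cN^{-1/3}\le\E M_N\le CN^{-1/3}$, and $N^{-1/6}\log(1/M_N)$ is tight in $(0,\infty)$.
\end{theorem}

\begin{theorem}\label{thm:as}
The following statements hold with probability one.
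\begin{enumerate}[{\rm(a)}]
\item For all large $N$,
$\ N^{1/6}/\log N\le\log(1/m_N)\le N^{1/6}\log N$.
\item For every $\alpha>5/6$ and every $V:\Z^2\to\R$ with $\sup_x|x|_1^{\alpha}|V_x|<\infty$, all bi-infinite Gibbs measures of the weights $(Y_xe^{V_x})$ are supported on straight lines.
\end{enumerate}
\end{theorem}

The case $V=0$ of part (b) is the theorem of \cite{BS}. The null set does not depend on $V$, so $V$ may be chosen after the weights are seen. We do not claim that $5/6$ is optimal in part (b).

\section{Stationary inverse-gamma polymers}\label{sec:stat}

\subsection{Busemann functions}
The function $f(a)=\log[\psi_1(\sigma-a)/\psi_1(a)]$ maps $(0,\sigma)$ onto $\R$ and satisfies $f'\ge c$. The \emph{characteristic parameter} of a vector $u\ne\zv$ is
\[
\zeta(u)=f^{-1}\bigl(\log|u_2/u_1|\bigr)\in[0,\sigma].
\]
It is an increasing Lipschitz function of the logarithm of the slope, and it equals $\sigma/2$ on the diagonal. Fix $\kappa>0$ such that $3\kappa\le\zeta(1,\e)\le\sigma/2-2\kappa$.

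For $\rho\in(0,\sigma)$ let $g_\rho(x)$ be the almost sure limit of $Z_{u,x}/Z_{u,\zv}$ as $u$ recedes to the southwest in the direction with characteristic parameter $\rho$. Put
\[
I^\rho_x=\frac{g_\rho(x)}{g_\rho(x-\ev_1)},\qquad
J^\rho_x=\frac{g_\rho(x)}{g_\rho(x-\ev_2)},\qquad J^\sigma_x=Y_x,\qquad J^\rho_i=J^\rho_{i\ev_2}.
\]
We quote the following facts.

\begin{proposition}\label{pr:bus}
The limits $g_\rho$ exist and have these properties.
\begin{enumerate}[{\rm(i)}]\itemsep=2pt
\item $g_\rho(x)=Y_x\bigl(g_\rho(x-\ev_1)+g_\rho(x-\ev_2)\bigr)$. The ratios $I^\rho_x,J^\rho_x$ are shift-covariant functions of $(Y_y)_{y\le x}$.
\item The ratios on the edges of any down-right path are independent, with $I^\rho_x\sim\IG(\sigma-\rho)$ and $J^\rho_x\sim\IG(\rho)$.
\item Let $0<\lambda<\rho\le\sigma$. The sequence $(J^\lambda_i,J^\rho_i)_{i\in\Z}$ can be realized as part of a stationary sequence $(J^\lambda_i,J^\rho_i,B_i,K_i)_{i\in\Z}$ such that
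\begin{equation}\label{queue}
K_i=J_i^\rho(1+K_{i-1}/B_i),\qquad J^\lambda_i=J^\rho_i(1+B_i/K_{i-1}).
\end{equation}
Here $(B_i)$ is i.i.d.\ $\IG(\lambda)$ and independent of $(J_i^\rho)$, and $K_i\sim\IG(\rho-\lambda)$. For each $a\in\Z$, the three objects $(J^\lambda_i)_{i\le a}$, $K_a$ and $(B_i,J^\rho_i)_{i>a}$ are independent.
\end{enumerate}
\end{proposition}

Existence and parts (i) and (ii) are from \cite{GRSY}. Part (iii) with $\rho<\sigma$ is the two-parameter case of the joint law found in \cite{BFS}. This pair and its independence properties are constructed in \cite[Lemma B.2 and Theorem B.4]{BS}. For $\rho=\sigma$, part (iii) follows from (i) and (ii) with $B_i=J^\lambda_{i\ev_2-\ev_1}$ and $K_i=I^\lambda_{i\ev_2}$.

The \emph{$\rho$-chain} is the down-left Markov chain that, for fixed weights, steps from $x$ to $x-\ev_k$ with probability $Y_xg_\rho(x-\ev_k)/g_\rho(x)$. Started at $x$, it visits $y$ with probability
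\begin{equation}\label{visit}
g_\rho(y)Z_{y,x}\,/\,\bigl(Y_y\,g_\rho(x)\bigr).
\end{equation}
If $x\ge o$ and $x\neq o$, the chain meets exactly one of the rays $o+\Z_{>0}\ev_1$ and $o+\Z_{>0}\ev_2$. Denote the two probabilities by $\pi^{\rm h}_o(x)$ and $\pi_o^{\rm v}(x)$.

\subsection{Coupled random walks}
A hat marks objects computed from the rotated weights $\wh Y_x=Y_{\ev_1-x}$. For an endpoint $v$ we write $\wh u=\ev_1-v$, so that $Z_{i\ev_2+\ev_1,v}=\wh Z_{\wh u,-i\ev_2}$. For $\rho\in(0,\sigma]$ define two-sided walks by
\[
G_\rho(0)=0,\qquad G_\rho(i-1,i)=\log J^\rho_i,\qquad
H_\rho(i)=-\wh G_\rho(-i),\qquad S_\rho=G_\rho-H_\rho .
\]
The families $(G_\rho)$ and $(H_\rho)$ depend on disjoint half-planes and so are independent. Thus $G_\alpha-H_\beta$ is a walk of the type treated in Appendix \ref{app:rw}, with mean step $\psi_0(\beta)-\psi_0(\alpha)$. The walk $S_\rho$ is symmetric.

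\begin{lemma}\label{lm:pair}
Let $\kappa\le\lambda<\rho\le\sigma$ and $\Delta=\rho-\lambda$. Put
\begin{equation}\label{Spm}
S^+=G_\lambda-H_\rho,\qquad S^-=G_\rho-H_\lambda,\qquad D=S^+-S^- .
\end{equation}
\begin{enumerate}[{\rm(a)}]\itemsep=2pt
\item For $a\le b$, these three collections are independent: the increments of $S^+$ on $(-\infty,a]$, those of $(S^+,S^-)$ on $[a,b]$, and those of $S^-$ on $[b,\infty)$.
\item $D$ is nondecreasing, and $\P\{D(a,a+d)>2\}\le C\Delta\sqrt d$ for $d\ge1$.
\item There is a copy $S'$ of $S_\lambda$, independent of $S_\rho$, such that for $L\ge\Delta^{-2}$ and $s>0$,
\[
\P\bigl\{\osc_{[-L,L]}(S_\lambda-S')>s/\Delta\bigr\}\le CL\Delta^2e^{-cs}.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
(a) By \eqref{queue}, the steps of $(G_\lambda,G_\rho)$ on $[a,b]$ are functions of $K_a$ and $(B_i,J^\rho_i)_{a<i\le b}$. Hence these steps, the steps of $G_\lambda$ before $a$, and the steps of $G_\rho$ after $b$ are mutually independent. The same holds for $H$ with before and after exchanged.

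(b) Monotonicity follows from $J^\lambda_i\ge J^\rho_i$. Equations \eqref{queue} give $J^\lambda_i=B_iK_i/K_{i-1}$. Iterating the recursion for $K$ then gives
\begin{equation}\label{agree}
e^{G_\lambda(d)-G_\rho(d)}=1+\frac{\Sigma_d}{K_0},\qquad
\Sigma_d=\sum_{k=1}^dB_k\prod_{l=1}^{k-1}\frac{B_l}{J^\rho_l},
\end{equation}
and $\Sigma_d$ is independent of $K_0$. We may assume $\Delta\sqrt d\le1$. Then $\E\log^+\Sigma_d\le C\sqrt d$ by Doob's inequality. Moreover
\[
\P(K_0\le y)=\Gamma(\Delta)^{-1}\int_{1/y}^\infty x^{\Delta-1}e^{-x}\,dx\le C\Delta(1+\log^+y).
\]
So $G_\lambda(d)-G_\rho(d)\le\log 2$ outside an event of probability at most $C\Delta\sqrt d$. Add the same bound for $H$ and use stationarity. (The zero-temperature form of this argument is in \cite{BBS2}.)

(c) Build $S'$ like $S_\lambda$, from $B,\wh B$ in place of $J^\lambda,\wh J^\lambda$. Up to an additive constant, $S_\lambda(i)-S'(i)$ equals $\log K_i+\log\wh K_{-i}$. The law of $K_i$ gives $\P(|\log K_i|>s/\Delta)\le Ce^{-cs}$. Use this at the multiples of $\lceil\Delta^{-2}\rceil$. Between consecutive multiples, each of the centered walks $S_\lambda$ and $S'$ oscillates by more than $s/\Delta$ with probability at most $Ce^{-cs}$, by the exponential maximal inequality. A union bound finishes the proof.
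\end{proof}

\subsection{Comparison with point-to-point polymers}
Let $N'\in[N/2,2N]$, $1\le r\le(\log N)^2$ and $\rho\in[\kappa,\sigma]$. With a constant $C_0$ chosen below, put
\begin{gather*}
\cU=\bigl\{u\le\zv:\bigl||u|_\infty-N'\bigr|\le3rw\bigr\},\qquad
\cU^\pm=\{u\in\cU:\pm(\zeta(u)-\rho)\ge C_0r\delta\},\\
\cC=\cU\setminus(\cU^+\cup\cU^-).
\end{gather*}

\begin{lemma}\label{lm:comp}
With probability at least $1-Ce^{-cr^3}$ the following statements hold.
\begin{enumerate}[{\rm(i)}]\itemsep=2pt
\item $Z_{u,j\ev_2}\le2e^{G_\rho(i,j)}Z_{u,i\ev_2}$ for all $u\in\cU^+$ and $-2w\le i\le j$.
\item $Z_{u,j\ev_2}\ge\frac12e^{G_\rho(i,j)}Z_{u,i\ev_2}$ for all $u\in\cU^-$ and $i\le j\le2w$.
\item If $\rho\le3\sigma/4$ and $|i|\le 2w$, then with quenched probability at least $1/2$, all vertices $u$ of the $\rho$-chain from $i\ev_2$ with $\bigl||u|_\infty-N'\bigr|\le3rw$ lie in $\cC$.
\end{enumerate}
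For $\rho=\sigma$ the inequality in {\rm(ii)} holds for every $u\in\cU$.
\end{lemma}

\begin{proof}
The case $\rho=\sigma$ is immediate, because $\cU^+$ is empty and a path can be continued along the $y$-axis. Let $\rho<\sigma$. The path crossing argument \cite[Lemma A.2]{BS} gives
\begin{equation}\label{cross}
Z_{y',j\ev_2}Z_{y,i\ev_2}\le Z_{y,j\ev_2}Z_{y',i\ev_2}\qquad\text{for } y\preccurlyeq y',\ i\le j.
\end{equation}
Fix $o$ with $o_1<0$. Decompose according to the last vertex of the chain on each ray and use \eqref{visit}. This shows that $g_\rho\pi^{\rm h}_o$ is a positive combination of the functions $Z_{y,\cdot}$ with $y\in o+\Z_{>0}\ev_1$, and that $g_\rho\pi^{\rm v}_o$ is a positive combination of those with $y\in o+\Z_{>0}\ev_2$. By \eqref{cross}, $\pi^{\rm v}_o(i\ev_2)$ is nondecreasing in $i$. For $o_2\le i\le j$ we also get
\begin{equation}\label{sand}
\begin{aligned}
\pi^{\rm v}_o(i\ev_2)\,Z_{u,j\ev_2}&\le e^{G_\rho(i,j)}Z_{u,i\ev_2}&&\text{if } u\succcurlyeq o,\\
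Z_{u,j\ev_2}&\ge\pi^{\rm h}_o(j\ev_2)\,e^{G_\rho(i,j)}Z_{u,i\ev_2}&&\text{if } u\preccurlyeq o.
\end{aligned}
\end{equation}

Let $z,z'\in\R_{\ge0}^2$ have maximum norm $1$ and characteristic parameters $(\rho+C_0r\delta)\wedge\sigma$ and $\rho-C_0r\delta$. Define
\[
o=-\bigl(\lfloor(N'+4rw)z_1\rfloor,\lceil(N'-4rw)z_2\rceil\bigr),\qquad
o'=-\bigl(\lceil(N'-4rw)z'_1\rceil,\lfloor(N'+4rw)z'_2\rfloor\bigr).
\]
Then $u\succcurlyeq o$ on $\cU^+$ and $u\preccurlyeq o'$ on $\cU^-$. If $o_1=0$, then $\cU^+$ lies on the $y$-axis, (i) follows from $Y_x\le J^\rho_x$, and we disregard $o$.

Both $z_2$ and $z_2'$ are at least $c$, and $\zeta$ is Lipschitz in the logarithm of the slope. Hence for a large enough $C_0$,
\[
\zeta(-2w\ev_2-o)\ge\rho+r\delta\qquad\text{and}\qquad\zeta(2w\ev_2-o')\le\rho-r\delta .
\]
By Lemma \ref{lm:exit}, with probability at least $1-Ce^{-cr^3}$ we have $\pi^{\rm h}_o(-2w\ev_2)\le1/4$ and $\pi^{\rm v}_{o'}(2w\ev_2)\le1/4$. On this event \eqref{sand} gives (i) and (ii). Note that (ii) is trivial when $i<o'_2$.

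In (iii) all coordinates of $z$ and $z'$ are at least $c$. So a vertex $u\notin\cC$ of the chain with $\bigl||u|_\infty-N'\bigr|\le3rw$ satisfies $u\succcurlyeq o$ or $u\preccurlyeq o'$, strictly in both coordinates. To reach it the chain must meet $o+\Z_{>0}\ev_1$ or $o'+\Z_{>0}\ev_2$. Each of these has quenched probability at most $1/4$.
\end{proof}

We apply the lemma to both halves of a path. By \eqref{p}, for $i\le j$ in the relevant range,
\begin{align}
p^{u,v}_j&\ge\tfrac14e^{(G_\alpha-H_\beta)(i,j)}p_i^{u,v}&&\text{if (ii) holds for $(u,\alpha)$ and (i) for $(\wh u,\beta)$},\label{plow}\\
p^{u,v}_j&\le4e^{(G_\alpha-H_\beta)(i,j)}p_i^{u,v}&&\text{if (i) holds for $(u,\alpha)$ and (ii) for $(\wh u,\beta)$}.\label{pup}
\end{align}
The statements about $\wh u$ refer to the weights $\wh Y$ and the heights $-j\le-i$.

\section{Upper estimate for paths across a large square}\label{sec:up}

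Let $S^\pm$ be as in \eqref{Spm}. Call $x\in\Z$ an \emph{$(n,t)$-candidate} if
\[
S^-(x,y)\le t\ \text{ for } y\in\lzb x,x+n\rzb
\qquad\text{and}\qquad
S^+(x,y)\le t\ \text{ for } y\in\lzb x-n,x\rzb .
\]
If both conditions hold with a single walk $S$ in place of $S^\pm$, we call $x$ an \emph{$(n,t)$-peak} of $S$.

Peaks are easy to count (Lemma \ref{lm:rw}). Candidates are harder, because between two of them both of the dependent walks $S^\pm$ are constrained. We sort the candidates by the distance over which the two walks agree.

\begin{lemma}\label{lm:cand}
Let $\kappa\le\lambda<\rho\le\sigma$, $\rho-\lambda\le n^{-1/2}$ and $t\ge1$. The number $\cN$ of $(n,t)$-candidates in $\lzb1,n\rzb$ satisfies $\|\cN\|_{20/19}\le Ct^2$.
\end{lemma}

\begin{proof}
We may assume $n\ge100t^2$. Put $d_k=2^k\lceil t^2\rceil$ and choose $\ell$ with $n/16<d_\ell\le n/8$. Say that $x$ is \emph{$d$-quiet} if $D(x-d,x+d)\le2$. Since $D$ is monotone, a $d$-quiet candidate with $d\le n$ is a $(d,t+2)$-peak of $S^-$. By Lemma \ref{lm:rw}(b), the number of $d_\ell$-quiet candidates in $\lzb1,n\rzb$ has $L^2$ norm at most $Ct^2$.

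For $0\le k\le\ell$ let $\cN_k$ count the candidates $x\in\lzb1,n\rzb$ for which $k$ is the least index such that $x$ is not $d_k$-quiet. Write $d=d_k$ and cover $\lzb1,n\rzb$ by at most $2n/d$ translates of the block $\lzb1,d\rzb$. The contribution of this block is at most $\cM$, where $\cM=d$ if $k=0$, and otherwise $\cM$ is the number of $(d/2,t+2)$-peaks of $S^-$ in the block. In both cases $\|\cM\|_2\le Ct^2$, and so
\begin{equation}\label{L2}
\|\cN_k\|_2\le Ct^2\,n/d .
\end{equation}

Let $O=\osc_{[-d,2d]}S^++\osc_{[-d,2d]}S^-$, so that $\|t+O\|_8\le C\sqrt d$. If the block contributes to $\cN_k$, then
\[
D(-d,2d)>2,\qquad
\max_{0\le i\le n/2}S^-(2d,2d+i)\le t+O,\qquad
\max_{0\le i\le n/2}S^+(-d,-d-i)\le t+O .
\]
The variables $\cM$, $O$ and $D(-d,2d)$ are determined by the increments on $[-d,2d]$. Condition on these increments and use Lemmas \ref{lm:pair}(a) and \ref{lm:rw}(a). The mean contribution of the block is at most
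\[
\frac Cn\,\E\bigl[\cM\,(t+O)^2;\,D(-d,2d)>2\bigr]
\le\frac Cn\,\|\cM\|_2\,\|t+O\|_8^2\;\P\{D(-d,2d)>2\}^{1/4}.
\]
Lemma \ref{lm:pair}(b) and a sum over the blocks give
\begin{equation}\label{L1}
\|\cN_k\|_1\le Ct^2(d/n)^{1/8}.
\end{equation}
Interpolating between \eqref{L2} and \eqref{L1}, we obtain
\[
\|\cN_k\|_{20/19}\le\|\cN_k\|_1^{9/10}\|\cN_k\|_2^{1/10}\le Ct^2(d_k/n)^{1/80}.
\]
The sum of these bounds over $k\le\ell$ is at most $Ct^2$.
\end{proof}

Let $\overline\xi_N$ be the maximum of $p^{u,v}_0$ over $u\le\zv$ and $v\ge\ev_1$ such that $|u|_\infty,|v|_\infty\in\lzb N-1,N+1\rzb$ and $\zeta(u)\ge3\kappa$. The direction of $v$ is unrestricted.

\begin{proposition}\label{pr:up}
$\P(\overline\xi_N\ge e^{-t})\le Ct^2N^{-1/3}$ for all $t\ge1$.
\end{proposition}

\begin{proof}
We may assume $t\le N^{1/6}$. Let $\cU_1$ be the set $\cU$ with $N'=N$ and $r=1$. For $\rho\in(\sigma-\delta\Z)\cap[2\kappa,\sigma]$ let $\cX_\rho$ be the set of $x\in\lzb1,w\rzb$ such that
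\begin{equation}\label{X}
p_x^{u,v}\ge e^{-t}\qquad\text{for some } u,\wh u\in\cU_1\text{ with }|\zeta(u)-\rho|\le\delta .
\end{equation}
Invariance under the shifts by $x\ev_2$ gives $w\,\P(\overline\xi_N\ge e^{-t})\le\sum_\rho\E|\cX_\rho|$. There are at most $CN^{1/3}$ terms, so it suffices to prove $\E|\cX_\rho|\le Ct^2$.

Fix $\rho$ and an integer $r\in[1,\log N]$. Put $h=(C_0+1)r\delta$ and $\rho_k=(\rho+kh)\wedge\sigma$. Let $\cG_r$ be the event that the following three conditions hold.
\begin{enumerate}[(1)]\itemsep=2pt
\item The conclusions of Lemma \ref{lm:comp} hold with $N'=N$ and this $r$, for each $\rho_k$ with $|k|\le4$, and for both $Y$ and $\wh Y$.
\item If $\rho+3h\le\sigma$, then $(G_{\rho_1}-H_{\rho_2})(x,x+w)>t+2$ for all $x\in\lzb1,w\rzb$.
\item $(G_{\rho_{-1}}-H_{\rho_{-2}})(x-w,x)<-t-2$ for all $x\in\lzb1,w\rzb$.
\end{enumerate}
The increments in (2) and (3) have means of the required sign and of size at least $cr\sqrt w$, while $t=o(\sqrt w)$. The exponential maximal inequality and Lemma \ref{lm:comp} give $\P(\cG_r^c)\le Ce^{-cr^2}$.

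Suppose that $\cG_r$ occurs, and let $x,u,v$ satisfy \eqref{X}. If $\zeta(\wh u)\ge\rho+3h$, then \eqref{plow} and (2) give $p^{u,v}_{x+w}>1$. If $\zeta(\wh u)\le\rho-3h$, then \eqref{pup} and (3) give $p^{u,v}_{x-w}>1$. Both are impossible, so $|\zeta(\wh u)-\rho|<3h$.

Consequently $u$ and $\wh u$ both satisfy Lemma \ref{lm:comp}(i) with $\rho_{-4}$ and Lemma \ref{lm:comp}(ii) with $\rho_4$. Let $S^\pm$ be the walks \eqref{Spm} for these two parameters. Then
\[
\tfrac14e^{S^-(i,j)}p^{u,v}_i\le p^{u,v}_j\le4e^{S^+(i,j)}p^{u,v}_i\qquad\text{for } -2w\le i\le j\le2w .
\]
It follows that $x$ is an $(n,t+2)$-candidate for $n=\lfloor(8h)^{-2}\rfloor\le w$. Since $w/n\le Cr^2$, Lemma \ref{lm:cand} gives
\[
\bigl\|\,|\cX_\rho|\,\mathbf 1_{\cG_r}\bigr\|_{20/19}\le Cr^2t^2 .
\]
Put $R=\lfloor\log N\rfloor$ and $\cG_0=\emptyset$. Decompose according to the first $r$ for which $\cG_r$ occurs. By H\"older's inequality,
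\[
\E|\cX_\rho|\le\sum_{r=1}^RCr^2t^2\,\P(\cG_{r-1}^c)^{1/20}+w\,\P(\cG_R^c)\le Ct^2.\qedhere
\]
\end{proof}

\section{Lower estimate for paths across a large square}\label{sec:low}

We bound from below the variable
\[
\underline\xi_N=\max_{u,\,-v\,\in\,\partial^{N,\e}}Q_{u,v}(\text{the path visits }-\ev_2,\ \zv\text{ and }\ev_1)\ \le\ \xi_N\wedge m_N .
\]
Throughout this section $\rho\in[\sigma/2,\sigma/2+\kappa]$, $r$ is an integer in $[1,\log N]$, and $W=C_1rw$. The integer $C_1$ is chosen in the next proof.

\begin{lemma}\label{lm:link}
With probability at least $1-Ce^{-cr^3}$, the inequality
\begin{equation}\label{link}
\frac1{\underline\xi_N}\le8\,\frac{J^\rho_0}{Y_\zv}\sum_{|y|\le3W}e^{S_\rho(y)}
\end{equation}
holds in each of the shifted environments $(Y_{z+x\ev_2})_{z\in\Z^2}$, $x\in\lzb1,w\rzb$.
\end{lemma}

\begin{proof}
Take $\cC$ with $N'=N$ and the present $r$ and $\rho$. We first show that, with the stated probability,
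\begin{equation}\label{window}
\sum_{|y|\le2W}p^{u,v}_y\ge\tfrac12\qquad\text{whenever } u,\wh u\in\cC .
\end{equation}
The diameter of $\cC$ is at most $r'w$ with $r'=C_2r$, where $C_2$ does not depend on $C_1$. Translation by $-W\ev_2$ raises $\zeta$ on $\cC$ by at least $cC_1r\delta$, and translation by $W\ev_2$ lowers it by at least as much. So for large $C_1$, the set $\cC-W\ev_2$ lies in a set $\cU^+$ with parameters $(r',\rho+r\delta)$, and $\cC+W\ev_2$ lies in a set $\cU^-$ with parameters $(r',\rho)$, each for a suitable $N'$.

Apply Lemma \ref{lm:comp} to $Y$ with the origin moved to $W\ev_2$, and to $\wh Y$ with the origin moved to $-W\ev_2$. As in \eqref{pup}, outside an event of probability $Ce^{-cr^3}$,
\[
p^{u,v}_{W+k}\le4e^{S(W,W+k)}\qquad\text{for all } k\ge0\text{ and } u,\wh u\in\cC,
\]
where $S=G_{\rho+r\delta}-H_\rho$. The mean step of $S$ is at most $-2\gamma$ for some $\gamma=cr\delta$. By the exponential maximal inequality, $S(W,W+k)\le-\gamma k$ for all $k\ge W$, outside an event of probability $e^{-c\gamma^2W}\le e^{-cr^3}$. Since $\gamma W\ge cN^{1/3}$, this gives $\sum_{y>2W}p^{u,v}_y\le1/4$. Exchanging the roles of $Y$ and $\wh Y$ gives the same bound for $y<-2W$. This proves \eqref{window}.

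Now fix weights that satisfy \eqref{window}, and also Lemma \ref{lm:comp}(iii) for both $Y$ and $\wh Y$. Fix $x\in\lzb1,w\rzb$ and choose the endpoints at random, as follows. Let $u$ be the last vertex in $x\ev_2-(N,N)+\Z^2_{\ge0}$ of the $\rho$-chain from $(x-1)\ev_2$. Independently, let $\wh u$ be the last vertex in $-x\ev_2-(N-1,N)+\Z^2_{\ge0}$ of the $\rho$-chain of $\wh Y$ from $-x\ev_2$. Then $u-x\ev_2$ and $x\ev_2-v$ belong to $\partial^N$. With probability at least $1/4$ we have $u,\wh u\in\cC$, and in that case these two points belong to $\partial^{N,\e}$ by the choice of $\kappa$.

Write $\mathbf E$ for expectation over $u$ and $\wh u$. By \eqref{visit}, there are numbers $a(u)\ge0$ with the following property: for every starting point $z$ in the first of the two quadrants, the last vertex of the chain in that quadrant has law $a(u)Z_{u,z}/g_\rho(z)$. The same is true for $\wh Y$ and the second quadrant. Therefore, for $|y|\le2W$,
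\[
\mathbf E\Bigl[\frac{Z_{u,y\ev_2}}{Z_{u,(x-1)\ev_2}}\Bigr]\le\frac{g_\rho(y\ev_2)}{g_\rho((x-1)\ev_2)}=J^\rho_x\,e^{G_\rho(x,y)},
\qquad
\mathbf E\Bigl[\frac{Z_{y\ev_2+\ev_1,v}}{Z_{x\ev_2+\ev_1,v}}\Bigr]\le e^{-H_\rho(x,y)}.
\]
Let $q^{u,v}=Z_{u,(x-1)\ev_2}Y_{x\ev_2}Z_{x\ev_2+\ev_1,v}/Z_{u,v}$. Multiplying the two bounds and summing over $y$ gives
\[
\mathbf E\Bigl[\frac1{q^{u,v}}\sum_{|y|\le2W}p_y^{u,v}\Bigr]\le\frac{J^\rho_x}{Y_{x\ev_2}}\sum_{|y-x|\le3W}e^{S_\rho(x,y)} .
\]
When $u,\wh u\in\cC$, the sum on the left is at least $1/2$, and $q^{u,v}$ is at most the value of $\underline\xi_N$ in the shifted environment. This proves \eqref{link}.
\end{proof}

Let $t_0\le t\le N^{1/4}$, and let $A_\rho$ be the event that $0$ is a $(6W,t)$-peak of $S_\rho$. Then $\P(A_\rho)=\phi_\rho(t)^2$, where $\phi_\rho(t)=\P\{\max_{0\le i\le6W}S_\rho(i)\le t\}$. By \eqref{nagaev}, if $t_0\ge3$ is large enough, then
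\begin{equation}\label{phi}
\frac{ct}{\sqrt W}\le\phi_\rho(t)\le\frac{Ct}{\sqrt W},\qquad
\phi_\rho(t+s)\le\phi_\rho(t)+\frac{C(1+s)}{\sqrt W}\quad\text{for } s\ge0 .
\end{equation}
Let $\cM_\rho$ be the number of $(6W,t)$-peaks of $S_\rho$ in $\lzb1,w\rzb$. Each of them is a $(w,t)$-peak. So for any event $\mathcal B$, Lemma \ref{lm:rw}(b) and the Cauchy--Schwarz inequality give
\begin{equation}\label{avg}
w^{-1}\E[\cM_\rho;\mathcal B]\le Ct^2w^{-1}\P(\mathcal B)^{1/2}\le Cr\,\P(A_\rho)\,\P(\mathcal B)^{1/2}.
\end{equation}
This lets us discard exceptional events whose probability is much larger than $\P(A_\rho)$.

\begin{lemma}\label{lm:cond}
$\P\bigl(\underline\xi_N<e^{-4t}\bigm|A_\rho\bigr)\le\eta$, where $\eta=Ce^{-cr^3}+Ce^{-ct}$.
\end{lemma}

\begin{proof}
By Proposition \ref{pr:bus}(i), $J^\rho_0/Y_\zv=1+J^\rho_0/I^\rho_\zv$. Hence $\underline\xi_N\ge e^{-4t}$ unless one of four events occurs:
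\[
\text{\eqref{link} fails},\qquad\sum_{|y|\le3W}e^{S_\rho(y)}>e^{2t},\qquad J_0^\rho>e^{t/3},\qquad I^\rho_\zv<e^{-t/3}.
\]
We bound their conditional probabilities in turn.

For the first, average over the shifts $x\in\lzb1,w\rzb$ and apply \eqref{avg} to the exceptional event of Lemma \ref{lm:link}. This gives the bound $Cre^{-cr^3}$.

For the second, note that on $A_\rho$ every $y$ with $|y|\le3W$ and $S_\rho(y)\ge t-k$ is a $(3W,k)$-peak. By \eqref{twopeak},
\[
\E\Bigl[\,\sum_{|y|\le3W}e^{S_\rho(y)};A_\rho\Bigr]\le\sum_{k\ge1}e^{t-k+1}\frac{C(t+k)^4}W\le\frac{Ct^4e^t}W .
\]
Markov's inequality gives the bound $Ct^2e^{-t}$.

For the third, condition on the steps of $G_\rho$ and $H_\rho$ between $-1$ and $0$, and apply Lemma \ref{lm:rw}(a) on both sides. This gives
\[
\P(A_\rho,\,J_0^\rho>e^{t/3})\le CtW^{-1}\,\E\bigl[t+|S_\rho(-1)|;\,J_0^\rho>e^{t/3}\bigr]\le Ce^{-ct}/W .
\]

For the fourth, use Proposition \ref{pr:bus}(iii) for the pair $(\rho,\sigma)$, where $K_0=I^\rho_\zv$. This variable is independent of the collection formed by $(J^\rho_i)_{i\le0}$, $(B_i,J_i^\sigma)_{i\ge1}$ and $H_\rho$. With this collection fixed, \eqref{agree} shows that $\mathbf 1_{A_\rho}$ is a nondecreasing function of $I^\rho_\zv$. The conditional probability is therefore at most $\P(I^\rho_\zv<e^{-t/3})\le Ce^{-ct}$.
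\end{proof}

Let $\cR=\delta\Z\cap[\sigma/2,\sigma/2+\kappa]$ and $X=\sum_{\rho\in\cR}\mathbf 1_{A_\rho}$. By \eqref{phi},
\begin{equation}\label{EX}
\E X\ge c\,r^{-1}t^2N^{-1/3}.
\end{equation}

\begin{lemma}\label{lm:var}
$\operatorname{Var}X\le Cr^{3/2}\,\E X$.
\end{lemma}

\begin{proof}
Take $\lambda<\rho$ in $\cR$ with $\rho-\lambda=k\delta$. Apply Lemma \ref{lm:pair}(c) with $L=7W$, for which $L\Delta^2\le Crk^2$. Put $s_k=C_3\log(2k)/(k\delta)$. If $C_3$ is large enough, the event
\[
\mathcal B=\{\osc_{[-L,L]}(S_\lambda-S')>s_k\}
\]
has probability at most $Crk^{-4}$. Outside $\mathcal B$, every $(6W,t)$-peak of $S_\lambda$ in $\lzb1,w\rzb$ is a $(6W,t+s_k)$-peak of $S'$. Average over the location of the peak in $\lzb1,w\rzb$, and use \eqref{avg} and the independence of $S'$ and $S_\rho$. We get
\[
\P(A_\rho\cap A_\lambda)\le\P(A_\rho)\bigl[\phi_\lambda(t+s_k)^2+Cr^{3/2}k^{-2}\bigr].
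\]
By \eqref{phi}, the covariance of the two indicators is at most
\[
C\,\P(A_\rho)\Bigl[\frac{t\delta\log(2k)}{k}+\frac{\log^2(2k)+r^{3/2}}{k^2}\Bigr].
\]
Since $t\le N^{1/4}$, the sum of the bracket over $1\le k\le CN^{1/3}$ is at most $Cr^{3/2}$. Now sum over $\rho$.
\end{proof}

\begin{proposition}\label{pr:low}
For $t_0\le t\le N^{1/4}$ and integers $r\in[1,\log N]$, with $\eta$ as in Lemma \ref{lm:cond},
\[
\P(\underline\xi_N\ge e^{-4t})\ge\frac{1-2\eta}{1+Cr^{5/2}N^{1/3}t^{-2}} .
\]
\end{proposition}

\begin{proof}
We may assume $\eta\le1/2$. Lemma \ref{lm:cond} gives $\E[X;\underline\xi_N\ge e^{-4t}]\ge(1-\eta)\E X$. By the Cauchy--Schwarz inequality, the probability in question is at least $(1-\eta)^2(\E X)^2/\E X^2$. Apply Lemma \ref{lm:var} and \eqref{EX}.
\end{proof}

\section{Proofs of the main theorems}\label{sec:pf}

\begin{proof}[Proof of Theorem \ref{thm:main}]
\emph{Upper bound.} Since $\xi_N\le\overline\xi_N$, Proposition \ref{pr:up} covers $\xi_N$. A path that turns at $\zv$ uses one of the two horizontal edges at $\zv$. If $|u_2|\ge|u_1|$, the $Q_{u,v}$-probability of each of these edges is at most $\overline\xi_N$ or a translate of it. If $|u_2|<|u_1|$, the same holds for the two vertical edges after exchanging the coordinates. Thus $\P(m_N\ge e^{-t})\le4\,\P(\overline\xi_N\ge e^{-t-1})$, and Proposition \ref{pr:up} applies again.

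\emph{Lower bound.} Enlarge $t_0$ and fix $r$ so that $\eta\le1/4$ for all $t\ge t_0$. Proposition \ref{pr:low} then gives $\P(\underline\xi_N\ge e^{-t})\ge ct^2N^{-1/3}$ for $4t_0\le t\le N^{1/6}$.

For $1\le t\le4t_0$, multiply the weights at $-\ev_2$, $\zv$ and $\ev_1$ by a constant $b\ge1$. For all $u,v$, this multiplies the odds of visiting all three vertices by at least $b$. So for large $b$, an environment with $\underline\xi_N\ge e^{-4t_0}$ becomes one with $\underline\xi_N\ge e^{-1}$. The density of $bY_x$ is at most $b^\sigma$ times that of $Y_x$. Hence
\[
\P(\underline\xi_N\ge e^{-1})\ge b^{-3\sigma}\,\P(\underline\xi_N\ge e^{-4t_0})\ge cN^{-1/3}.
\]
This completes the proof of \eqref{main1}.

For \eqref{main2}, take $t=sN^{1/6}/4$ and $r=\lceil(\log2s)^{2/5}\rceil$ in Proposition \ref{pr:low}. Then $\eta\le Cs^{-2}$ and $r^{5/2}\le C\log(2s)$, which gives the claim.

The bounds on the mean follow from \eqref{main1} and $\E M_N=\int_0^\infty e^{-t}\,\P(M_N\ge e^{-t})\,dt$. Tightness follows from \eqref{main2} and the upper bound in \eqref{main1}.
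\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:as}]
For $N=2^k$ use \eqref{main1} with $t=k^{-3/4}N^{1/6}$ and \eqref{main2} with $s=k^{3/4}$. Both bounds are summable in $k$. The Borel--Cantelli lemma and the monotonicity in \eqref{mono} give (a).

For (b), fix weights for which (a) holds with the origin moved to any vertex $y$. We may assume $\alpha<1$. A path has at most one vertex on each antidiagonal. So the sum of $|V_x|$ along any path in $y+[-N,N]^2$ is at most $aN^{1-\alpha}$, where $a$ depends only on $V$, $\alpha$ and $y$. The perturbation therefore multiplies each quenched probability in this square by at most $e^{2aN^{1-\alpha}}$. By \eqref{mono}, every Gibbs measure $\mu$ of the perturbed weights satisfies
\[
\mu(\text{the path turns at }y)\le\exp\bigl(2aN^{1-\alpha}-N^{1/6}/\log N\bigr)
\]
for all large $N$. The right side tends to zero, and $y$ was arbitrary.
\end{proof}

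\appendix

\section{Exit point bound for the stationary polymer}\label{app:exit}

The bound below is of a known type. Its proof is the argument of Emrah, Janjigian and Sepp\"al\"ainen \cite{EJS}, which rests on an identity of Rains \cite{Rai}. Polymer versions appear in \cite{LS}. We include the proof because we need uniformity up to the vertical direction.

\begin{lemma}\label{lm:exit}
Let $x-o=(m,n)\in\Z_{>0}^2$, $\zeta=\zeta(m,n)$ and $\rho\in(0,\sigma)$. For the $\rho$-chain put $\pi=\pi^{\rm h}_o(x)$ if $\rho<\zeta$, and $\pi=\pi_o^{\rm v}(x)$ if $\rho>\zeta$. Then $\P(\pi>1/4)\le Ce^{-cn|\rho-\zeta|^3}$.
\end{lemma}

\begin{proof}
Take $o=\zv$. For $a,b\in(0,\sigma)$ let $I_k\sim\IG(\sigma-a)$ and $J_k\sim\IG(b)$ be independent of each other and of $Y$. Put
\[
Z^{\rm h}_a=\sum_{k=1}^mI_1\cdots I_k\,Z_{(k,1),x},\qquad
Z^{\rm v}_b=\sum_{k=1}^nJ_1\cdots J_k\,Z_{(1,k),x}.
\]
Couple the boundary weights through their quantiles, so that $Z^{\rm h}_a$ increases in $a$ and $Z^{\rm v}_b$ decreases in $b$. By Proposition \ref{pr:bus}, $\pi^{\rm h}_\zv(x)$ has the law of $Z_\rho^{\rm h}/(Z_\rho^{\rm h}+Z_\rho^{\rm v})$.

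Write $Z_a^{\rm h}+Z_b^{\rm v}$ as $I_1\cdots I_m$ times the product of the $n$ ratios of partition functions along the east side of the rectangle. Tilting by $(I_1\cdots I_m)^{b-a}$ changes the law of each $I_k$ into $\IG(\sigma-b)$. After this tilt the east ratios are i.i.d.\ $\IG(b)$, by Proposition \ref{pr:bus}(ii). Therefore
\[
\E\bigl[(Z_a^{\rm h}+Z_b^{\rm v})^{b-a}\bigr]=e^{\Phi(b)-\Phi(a)},\qquad\Phi(a)=m\log\Gamma(\sigma-a)-n\log\Gamma(a).
\]
We have $\Phi''(a)=n\psi_1(a)(e^{f(a)-f(\zeta)}-1)$. This has the sign of $a-\zeta$, and its absolute value is at least $cn|a-\zeta|$.

Put $a=(\rho+\zeta)/2$ and $h=|\rho-\zeta|/2$. If $\rho<\zeta$, the event $3Z^{\rm h}_\rho>Z^{\rm v}_\rho$ implies $Z_a^{\rm h}+Z^{\rm v}_\rho\le4(Z^{\rm h}_a+Z^{\rm v}_\zeta)$. Markov's inequality with the power $h/2$ and the Cauchy--Schwarz inequality give
\begin{align*}
\P(\pi>\tfrac14)^2&\le4^h\,\E\bigl[(Z^{\rm h}_a+Z^{\rm v}_\zeta)^h\bigr]\,\E\bigl[(Z^{\rm h}_a+Z^{\rm v}_\rho)^{-h}\bigr]\\
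&=4^he^{\Phi(\zeta)+\Phi(\rho)-2\Phi(a)}\le Ce^{-cnh^3}.
\end{align*}
If $\rho>\zeta$, the event $3Z^{\rm v}_\rho>Z^{\rm h}_\rho$ implies $Z^{\rm h}_\rho+Z^{\rm v}_a\le4(Z^{\rm h}_\zeta+Z^{\rm v}_a)$. The same steps give the bound $4^he^{2\Phi(a)-\Phi(\zeta)-\Phi(\rho)}\le Ce^{-cnh^3}$.
\end{proof}

\section{Near-maxima of a random walk}\label{app:rw}

Let $S$ be a two-sided walk with $S(0)=0$. Its i.i.d.\ steps are distributed as $\log J-\log J'$, where $J\sim\IG(\alpha)$ and $J'\sim\IG(\beta)$ are independent and $\alpha,\beta\in[\kappa,\sigma]$. The reversed walk $i\mapsto S(-i)$ is of the same type. The steps have an everywhere positive density and a mean of size at most $C|\alpha-\beta|$. Uniformly in $\alpha$ and $\beta$, their variance is bounded below and they have a bounded exponential moment.

Suppose $\alpha=\beta$, and let $\chi$ be a standard normal variable. Nagaev's Berry--Esseen theorem for maxima of sums \cite{Nag} states that
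\begin{equation}\label{nagaev}
\sup_{t\ge0}\,\Bigl|\P\bigl\{\max_{0\le i\le n}S(i)\le t\bigr\}-\P\bigl\{|\chi|\sqrt{2n\psi_1(\alpha)}\le t\bigr\}\Bigr|\le\frac C{\sqrt n}.
\end{equation}
The constant depends only on the normalized third absolute moment of a step.

\begin{lemma}\label{lm:rw}
Let $n\ge1$, $t\ge1$ and $|\alpha-\beta|\le n^{-1/2}$.
\begin{enumerate}[{\rm(a)}]
\item $\P\{\max_{0\le i\le n}S(i)\le t\}\le Ct/\sqrt n$.
\item The number of $(n,t)$-peaks of $S$ in $\lzb1,n\rzb$ has $L^2$ norm at most $Ct^2$. More precisely,
\begin{equation}\label{twopeak}
\sum_{|y|\le n}\P\{0\text{ and }y\text{ are both $(n,t)$-peaks}\}\le Ct^4/n .
\end{equation}
\end{enumerate}
\end{lemma}

\begin{proof}
Both parts are trivial if $t^2\ge n/2$. Otherwise put $b=\lceil t^2\rceil$. Then $|\E S(b)|\le Ct$, and so $\P\{\pm S(b)>2t\}\ge c$. For large $t$ this follows from the Berry--Esseen theorem, and for bounded $t$ from the positivity of the density.

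(a) Let $T_k=\max_{0\le j\le k}S(jb)$. Then $T_{k+1}$ has the law of $(U+T_k)^+$, where $U$ is an independent copy of $S(b)$. Hence
\[
\E T_{k+1}-\E T_k-\E U=\E(U+T_k)^-\ge ct\,\P(T_k\le t).
\]
Sum over $0\le k<\lfloor n/b\rfloor$. By Doob's inequality the left side sums to at most $C\sqrt n$. Each probability on the right is at least the one in (a). This proves (a).

(b) Suppose that $0$ and $y\in\lzb0,n\rzb$ are both peaks. Then three independent events occur:
\[
\max_{0\le i\le n}S(-i)\le t,\qquad
\max_{0\le i\le n}S(y,y+i)\le t,\qquad
F_y=\bigl\{\max_{0\le i\le y}S(i)\le t,\ S(y)\ge-t\bigr\}.
\]
By (a), the first two have joint probability at most $Ct^2/n$. The sum $\sum_{y\ge0}\P(F_y)$ is the expected time that the walk spends in $[-t,t]$ before it first exceeds $t$. From any point of this interval, the walk is above $t$ after $b$ steps with probability at least $c$. So the sum is at most $Cb\le Ct^2$. Negative $y$ are handled by the reversed walk. This proves \eqref{twopeak}, and the $L^2$ bound follows by stationarity of the increments.
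\end{proof}

\end{document}
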